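\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Cycles of given length: a short proof]{A Short Proof For Cycles Of Given Length In Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kelly, K\"uhn and Osthus that if $\ell\ge4$ and $G$ is an
oriented graph on $n\ge 10^{10}\ell$ vertices with $\delta^+(G),\delta^-(G)\ge\lfloor n/3\rfloor+1$,
then each vertex of~$G$ lies on an $\ell$-cycle. All lengths follow from a single lemma about paths
of length two. The proof also gives more: the conclusion holds whenever $4\le\ell\le n/3-16\ln n$.
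\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Girth}

An \emph{oriented graph} is a digraph with no loops and at most one edge between any two vertices.
Its \emph{minimum semidegree} $\delta^0(G)$ is the smaller of its minimum outdegree $\delta^+(G)$
and its minimum indegree $\delta^-(G)$. Much of the work on short cycles in oriented graphs goes
back to the following conjecture.

\begin{conjecture}[Caccetta and H\"aggkvist~\cite{CH}]\label{con:CH}
If $G$ is an oriented graph of order~$n$ with $\delta^+(G)\ge d\ge1$, then the shortest cycle
in~$G$ has length at most $\lceil n/d\rceil$.
\end{conjecture}

In particular, outdegrees of at least $n/3$ should force a triangle. We refer to~\cite{GJK} for the
current state of this problem. No result towards it is needed here.

\subsection{Cycles of given length through a given vertex}

Kelly, K\"uhn and Osthus showed that a minimum semidegree above $n/3$ forces every fixed cycle length
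greater than three, and that one vertex of the cycle can be chosen in advance.

\begin{theorem}[Kelly, K\"uhn and Osthus~\cite{KKO}]\label{thm:KKO}
Suppose that $\ell\ge4$ and $n\ge10^{10}\ell$. In an oriented graph~$G$ of order~$n$ with
$\delta^0(G)\ge\lfloor n/3\rfloor+1$, every vertex lies on an $\ell$-cycle.
\end{theorem}

If $3\nmid\ell$, the degree condition cannot be weakened. Indeed, a balanced blow-up of a directed
triangle has minimum semidegree $\lfloor n/3\rfloor$, and all its cycle lengths are multiples of~$3$.
If $3\mid\ell$ and $n$ is large, Lyu~\cite{Lyu} proved that the exact threshold for an $\ell$-cycle
through every vertex is $\lceil n/3\rceil$. When no vertex is prescribed, the semidegree thresholds were
determined by Grzesik and Volec~\cite{GV}. Outdegree versions of that problem were studied by Czygrinow,
Molla, Nagle and Oursler~\cite{CMNO} and by Grzesik, Jaworska and Kuc~\cite{GJK}.

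The proof of Theorem~\ref{thm:KKO} in~\cite{KKO} has a separate argument for each of $\ell=4,5,6$.
For $\ell\ge7$ it rests on a linking lemma: even if the minimum semidegree is slightly below $n/3$, any
two vertices are joined by a path of length $3$, $4$ or~$5$. A five-vertex subgraph called a butterfly
then compensates for not knowing which of these lengths occurs. Lyu~\cite[Lemma~2.2]{Lyu} found the sharp
form of the linking lemma, by reducing it to a quadratic inequality, and deduced the following.

\begin{theorem}[Lyu~\cite{Lyu}]\label{thm:Lyu}
For $\ell\ge7$, Theorem~\ref{thm:KKO} holds with $n\ge15\ell-60$ in place of $n\ge10^{10}\ell$.
\end{theorem}

This is the simplest earlier route to Theorem~\ref{thm:KKO} that we know of. It still uses the butterfly,
and it relies on~\cite{KKO} for $\ell=4,5,6$. Our proof needs neither the butterfly nor a linking lemma
below $n/3$, and it has no separate degree counts for short cycles. It gives the following result.

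\begin{theorem}\label{thm:main}
Let $G$ be an oriented graph of order~$n$ with $\delta^0(G)>n/3$, and let
$4\le\ell\le n/3-16\ln n$. Then every vertex of~$G$ lies on an $\ell$-cycle.
\end{theorem}

This implies Theorem~\ref{thm:KKO}. The two degree conditions are equivalent, and if $n\ge10^{10}\ell$
then both $\ell$ and $16\ln n$ are less than $n/6$. For $n\ge400$, Theorem~\ref{thm:main} also contains
Theorem~\ref{thm:Lyu}, and it extends the range of lengths from about $n/15$ to about $n/3$.
(For small~$n$ the earlier results cover cases that ours does not.)

\subsection{Paths of length four}

The main step is to find connecting paths whose length is known exactly.

\begin{proposition}\label{prop:four}
Let $G$ be an oriented graph of order~$n$ with $\delta^0(G)>n/3$, and let $u\in V(G)$.
Then $u$ lies on a $4$-cycle, and for all but at most three vertices $x\ne u$ there is an
$x$-$u$ path of length~$4$.
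\end{proposition}

Exceptional vertices can occur. Take the blow-up $V_1\to V_2\to V_3\to V_1$ of a triangle with class
sizes $d,d,d-1$, where $d\ge2$. Choose $u\in V_1$ and $x\in V_2$ and reverse the edge~$ux$. Add all edges
from~$u$ to $V_1\sm\{u\}$ and from $V_2\sm\{x\}$ to~$x$. The resulting oriented graph has order $3d-1$ and
minimum semidegree~$d$. The interior of an $x$-$u$ path of length~$4$ would be a path of length~$2$ with
both ends in~$V_3$, and there is no such path.

The earlier proofs build most of the cycle first and then close it in the graph that remains.
This is why they need a linking lemma which survives the deletion of about $\ell$ vertices.
We work in the opposite order. We first set aside $O(\ln n)$ of the paths given by
Proposition~\ref{prop:four}, chosen so that every vertex sends an edge to the start of one of them.
Any path from~$u$ which avoids their other vertices can then be closed in exactly five steps.

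Several ingredients are borrowed. The count which ends the proof of Lemma~\ref{lemma:two} combines those
used for $4$-cycles and $5$-cycles in~\cite[Lemmas~16 and~17]{KKO}. The new point is that it applies
to two almost arbitrary sets. Reserving connecting paths in advance is familiar from the work of R\"odl,
Ruci\'nski and Szemer\'edi~\cite{RRS}, and the random choice of a dominating set is standard
(see~\cite[Chapter~1]{AS}). A statement resembling Proposition~\ref{prop:four}, also with three
exceptional vertices, appears in~\cite[Lemma~3.1]{Lyu}. It concerns paths of length~$3$ in the special
case when $\delta^0(G)=n/3$ and some outneighbourhood is independent.

\section{Notation}\label{sec:notation}

All paths, cycles and walks are directed, and their \emph{length} is their number of edges.
An \emph{$\ell$-cycle} is a cycle of length~$\ell$, and an \emph{$x$-$y$ path} starts at~$x$ and ends
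at~$y$. The edge from~$x$ to~$y$ is written~$xy$. The sets of outneighbours and inneighbours of~$x$ are
$N^+(x)$ and $N^-(x)$, and their sizes are $d^+(x)$ and $d^-(x)$. For a set~$X$ of vertices we put
$N^+(X):=\bigcup_{x\in X}N^+(x)$ and $N^-(X):=\bigcup_{x\in X}N^-(x)$; these sets may meet~$X$.
We write $G[X]$ for the subgraph induced by~$X$, and $G-X$ for the subgraph induced by the remaining
vertices. Note that in an oriented graph every walk of length~$2$ is a path.

\section{Proofs of Proposition~\ref{prop:four} and Theorem~\ref{thm:main}}\label{sec:proofs}

Throughout this section, $G$ is an oriented graph of order~$n$ and $d:=\delta^0(G)>n/3$.
Since $3d>n\ge2d+1$, we have $d\ge2$. We will use two easy facts.

\begin{fact}\label{fact:avg}
Every non-empty set $S\subseteq V(G)$ contains a vertex with at most $(|S|-1)/2$ outneighbours in~$S$.
The same is true for inneighbours.
\end{fact}

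\begin{proof}
$G[S]$ has at most $|S|(|S|-1)/2$ edges.
\end{proof}

\begin{fact}\label{fact:edge}
Every set~$S$ of at least~$d$ vertices spans an edge.
\end{fact}

\begin{proof}
Otherwise $S$, $N^+(v)$ and $N^-(v)$ are pairwise disjoint for any $v\in S$, and so $n\ge3d$.
\end{proof}

In the next lemma the sets $X$ and~$Y$ are allowed to overlap.

\begin{lemma}\label{lemma:two}
Let $X,Y\subseteq V(G)$ with $|X|,|Y|\ge d-1$, and suppose that some vertex $v\in Y\sm X$ has an
outneighbour in~$Y$. Then there is a path of length~$2$ which starts in~$X$ and ends in~$Y$.
\end{lemma}

\begin{proof}
Suppose not. Then $N^+(X)\cap N^-(Y)=\emptyset$. Let
\[
A:=(X\sm Y)\cap N^+(X)\qquad\text{and}\qquad B:=(Y\sm X)\cap N^-(Y).
\]
By assumption $v\in B$. We first show that $A$ is also non-empty. For any $x\in X$, each of the sets
$N^+(x)$, $N^-(v)$ and $X\cup\{v\}$ has size at least $d>n/3$, so two of them meet. The first two are
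disjoint, as $x\in X$ and $v\in Y$. Moreover, $v\in N^-(Y)$, so there is no edge from~$X$ to~$v$.
The only remaining possibility is that $N^+(x)$ meets~$X$. As this holds for all $x\in X$, there is a path
of length~$2$ in $G[X]$. Its last vertex cannot lie in~$Y$, so it lies in~$A$.

A vertex of~$A$ belongs to $N^+(X)$, so it has no outneighbour in~$Y$. Hence all its outneighbours in
$X\cup Y$ lie in~$A$. By Fact~\ref{fact:avg}, some $a\in A$ therefore has at most $(|X\sm Y|-1)/2$
outneighbours in $X\cup Y$. Symmetrically, some $b\in B$ has at most $(|Y\sm X|-1)/2$ inneighbours in
$X\cup Y$. Since $N^+(a)$ and $N^-(b)$ are disjoint, we obtain
\begin{align*}
2d\le d^+(a)+d^-(b)&\le n-|X\cup Y|+\frac{|X\sm Y|-1}{2}+\frac{|Y\sm X|-1}{2}\\
&=n-\frac{|X|+|Y|}{2}-1\le n-d.
\end{align*}
This contradicts $d>n/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Call a vertex~$x$ \emph{good} if there is a walk $xabcu$ with $a,b,c\notin\{x,u\}$, and \emph{bad}
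otherwise. Such a walk is a $4$-cycle if $x=u$ and a path if $x\ne u$. So we must show that $u$ is good
and that at most three vertices are bad.

\begin{claim}
If $vw$ is an edge of $G[N^-(u)]$ and $x\notin\{v,w\}$ is bad, then both $xu$ and $xv$ are edges.
\end{claim}

\noindent
Indeed, otherwise $X:=N^+(x)\sm\{u,v\}$ has size at least $d-1$. The same is true of
$Y:=N^-(u)\sm\{x\}$, and $v\in Y\sm X$ has the outneighbour $w\in Y$. So Lemma~\ref{lemma:two} gives a
path $abc$ with $a\in X$ and $c\in Y$. Neither $X$ nor~$Y$ contains $x$ or~$u$, and $b\notin\{x,u\}$
because $xab$ and $bcu$ are walks of length~$2$. Thus $x$ is good, a contradiction. This proves the claim.

By Fact~\ref{fact:edge} we can fix an edge $vw$ of $G[N^-(u)]$. Since $uu$ is not an edge, the claim shows
that $u$ is good. Suppose that there are two bad vertices $x,x'$ outside $\{v,w\}$. By the claim, both
$xv$ and $x'v$ are edges of $G[N^-(u)]$. Applying the claim to the edge~$xv$ and the bad vertex~$x'$ shows
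that $x'x$ is an edge. By symmetry so is~$xx'$, which is impossible in an oriented graph.
So at most three vertices are bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\in V(G)$. Proposition~\ref{prop:four} gives a $4$-cycle through~$u$, so let $\ell\ge5$.
Let $W$ be the set of all $x\ne u$ for which there is an $x$-$u$ path of length~$4$, and fix one such
path~$Q_x$ for each $x\in W$. The bounds on~$\ell$ imply that $n\ge48$. So by
Proposition~\ref{prop:four}, every vertex has at least $d-4\ge n/4$ outneighbours in~$W$.

Choose $t:=\lceil4\ln n\rceil$ vertices of~$W$ independently and uniformly at random. The expected number
of vertices of~$G$ with no outneighbour among them is at most $n(3/4)^t<ne^{-t/4}\le1$.
Hence there is a set $D\subseteq W$ with $|D|\le t$ which contains an outneighbour of every vertex of~$G$.
Let $K:=\bigcup_{x\in D}V(Q_x)\sm\{u\}$. Then
\[
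|K|+\ell-5\le4t+\ell-5<16\ln n+\ell\le n/3<d.
\]
So we can greedily find a path~$P$ of length $\ell-5$ in $G-K$ which starts at~$u$. Let $y$ be its last
vertex and let $x\in D$ be an outneighbour of~$y$. The paths $P$ and~$Q_x$ have only~$u$ in common.
Together with the edge~$yx$ they form a cycle through~$u$ of length $(\ell-5)+1+4=\ell$.
\end{proof}

\end{document}
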